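\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Proposition]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\tf}{\widetilde f}
\newcommand{\hg}{\widehat g}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Primitive tuning by a single quasiconformal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen and Wang proved that the Inou--Kiwi straightening map of a primitive, postcritically finite, hyperbolic polynomial is a bijection with connected domain. We give a simpler proof. The surgery is arranged so that its dilatation is carried by orbits which leave the surgery region for good within a bounded time. The Measurable Riemann Mapping Theorem then yields the tuned polynomial directly. Neither Thurston's algorithm nor Kahn's distortion bounds are needed.
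\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal (qc) surgery is easy to finish when each orbit of the quasi-regular model passes a bounded number of times through the set where the model is not holomorphic. The model then preserves a bounded conformal structure, and so is qc conjugate to a holomorphic map. Douady and Hubbard \cite{DH2} straightened polynomial-like maps in this way, and Shishikura \cite{Sh} made the argument a general principle. We show that primitive tuning falls within its scope.

Tuning replaces the bounded Fatou components of a postcritically finite hyperbolic polynomial $f_0$ by copies of prescribed connected filled Julia sets. In degree two it was obtained by Douady and Hubbard through an argument in parameter space, and the problem list \cite{Bie} asks whether it can be done by surgery. In any degree, Inou and Kiwi \cite{IK} defined the inverse operation. It is a \emph{straightening map} $\chi$ with values in the connectedness locus $\cC(T)$ of generalized polynomials over the mapping scheme $T$ of $f_0$, and it is often discontinuous \cite{I}. They proved that $\chi$ is injective. Call $f_0$ \emph{primitive} if distinct bounded Fatou components have disjoint closures. In that case the domain of $\chi$ is a combinatorially defined set $\cC(f_0)$. Inou and Kiwi conjectured the following statement, which was proved by Shen and Wang \cite{SW}.

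\begin{maintheorem}
Suppose that $f_0$ is a primitive, postcritically finite, hyperbolic polynomial, equipped with an internal angle system. Then $\chi$ maps $\cC(f_0)$ bijectively onto $\cC(T)$, and the set $\cC(f_0)$ is connected.
\end{maintheorem}

The difficulty lies in surjectivity. To insert $g\in\cC(T)$, one interpolates between $g$ and $f_0$ in annuli around the critical Fatou components. The Julia set crosses these annuli, and orbits may return to them arbitrarily often. Shen and Wang overcome this by running Thurston's algorithm on the model. They prove its convergence by adapting an argument of Rivera-Letelier \cite{RL}, and they obtain the required distortion bounds by reducing the puzzle to Kahn's recursively notched square \cite{Kahn}. The result is a semiconjugacy, from which a hybrid conjugacy is extracted by a pull-back argument. Wang's extension \cite{W} to certain non-hyperbolic polynomials uses the same tools, and we know of no other proof.

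We remove the difficulty at its source, by making the interpolation conformal at the points that keep returning. Let $W$ be a deep puzzle piece around a Fatou component $B$. Three observations suffice.
\begin{enumerate}
\item If $\overline B$ is replaced by the filled Julia set of $g$ and the conformal structure of $W\setminus\overline B$ is kept, then $W$ becomes a new disk. In Riemann coordinates, the boundaries of the two disks are identified by an analytic circle diffeomorphism.
\item The points of $W$ that return to $W$ after a long time approach $\partial W$ only at its finitely many vertices, and only within Stolz angles.
\item An analytic circle diffeomorphism has a qc extension to the disk which is conformal on any given compact set together with finitely many given Stolz angles. The conformal part is given by a formula.
\end{enumerate}
Shishikura's principle now applies, with bounds independent of $g$. We also replace the inductive construction of the puzzle in \cite{SW} by a direct argument with regulated arcs.

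Several ingredients are borrowed. The plan of using a puzzle with buried vertices, a quasi-regular model and a criterion for membership in $\cC(f_0)$ is that of \cite{SW}. So is the deduction of connectivity from limits of qc conjugacies and Beltrami paths, which goes back to \cite{DH2}. Observation (1) is the mating of a hybrid class with an external class from \cite{DH2}. Confining the dilatation to escaping sectors along external rays is the idea behind the surgeries of Branner--Douady \cite{BD} and Epstein--Yampolsky \cite{EY}. Univalent maps with prescribed boundary values, which underlie (3), were studied in \cite{MT,Bis}. The new point is that (2) and (3) together allow such a surgery across the recurrent part of the Julia set.

As in \cite{SW}, the definition and the injectivity of $\chi$ are taken from \cite{IK}. Apart from this we quote only Kiwi's theorem that rational laminations are closed, and standard facts about polynomial dynamics and qc maps. No result of \cite{SW} is used.

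Section~\ref{sec:IK} fixes notation and states the two quoted theorems. The puzzle is built in \S\ref{sec:puzzle}, and observations (2) and (3) are proved in \S\ref{sec:ext}. In \S\ref{sec:model} we define the models and show that a polynomial conjugate to a model is a tuning. The surgery and the proof of the Main Theorem occupy \S\ref{sec:surgery}.

\section{The IK straightening map}\label{sec:IK}

We say that a qc map is \emph{conformal a.e.} on a set if its $\bar\partial$-derivative vanishes almost everywhere on that set.

\subsection{External rays and rational laminations}
Write $\Poly_d$ for the space of monic centered polynomials of degree $d\ge2$, and $\cC_d$ for the set of $f\in\Poly_d$ whose filled Julia set $K(f)$ is connected. For $f\in\cC_d$, let $\phi_f:\C\setminus K(f)\to\C\setminus\overline\D$ be the B\"ottcher map tangent to the identity at infinity, and let $\cR_f(t)$ be the external ray of angle $t$. The \emph{rational lamination} $\lambda(f)$ is the set of pairs $(t,t')\in(\Q/\Z)^2$ such that $\cR_f(t)$ and $\cR_f(t')$ have the same landing point.

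\begin{Theorem}[Kiwi \cite{Ki}]\label{thm:Kiwi}
For every $f\in\cC_d$, the equivalence relation $\lambda(f)$ is a closed subset of $(\Q/\Z)^2$.
\end{Theorem}

\subsection{Generalized polynomials}
Fix a primitive, postcritically finite, hyperbolic $f_0\in\Poly_d$. Each bounded Fatou component of $f_0$ is a Jordan domain and contains exactly one point with finite orbit, its \emph{center}. The component with center $c$ is denoted by $B_c$.

The \emph{reduced mapping scheme} $T=(|T|,\sigma,\delta)$ consists of the set $|T|$ of critical points of $f_0$, the first return map $\sigma(v)=f_0^{r(v)}(v)$ to $|T|$, and the local degree $\delta(v)$ of $f_0$ at $v$. A \emph{generalized polynomial} over $T$ is a self-map
\[
g(v,z)=(\sigma(v),g_v(z)),\qquad g_v\in\Poly_{\delta(v)},
\]
of $|T|\times\C$. These maps form a space $\Poly(T)\cong\C^{d-1}$. The set of points with bounded orbit is denoted by $K(g)$, and $\cC(T)$ is the set of $g$ for which all fibers of $K(g)$ are connected.

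Let $g_0(v,z)=(\sigma(v),z^{\delta(v)})$. Near infinity, every $g$ is conjugate to $g_0$ by a fiberwise B\"ottcher map $\varphi_g(v,z)=(v,z+o(1))$, which depends continuously on $g$. For $g\in\cC(T)$ it extends to a conformal isomorphism from the complement of $K(g)$ onto $|T|\times(\C\setminus\overline\D)$, and defines rays $\cR_g(v,t)$. By compactness of normalized univalent maps, $\varphi_g^{-1}$ depends continuously on $g\in\cC(T)$ in the locally uniform topology.

\subsection{Generalized polynomial-like maps}
A \emph{GPL map} over $T$ is a family of proper holomorphic maps $U_v\to U'_{\sigma(v)}$ of degree $\delta(v)$, where $U_v\Subset U'_v$ are topological disks. Its filled Julia set consists of the points that can be iterated forever. A \emph{hybrid conjugacy} is a fiberwise qc conjugacy, defined near the filled Julia set, which is conformal a.e.\ on that set.

An \emph{access} to a full continuum is a homotopy class of paths in its complement that land at a given point of it. We use Lindel\"of's theorem in the following form \cite[\S6.1]{McM}: if such a path lands, and its image under the exterior Riemann map lands at $e^{2\pi it}$, then the ray of angle $t$ lands at the same point and represents the same access.

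\subsection{The Inou--Kiwi map}
Put $\cC(f_0)=\{f\in\cC_d:\lambda(f)\supset\lambda(f_0)\}$. Let $f\in\cC(f_0)$, $v\in|T|$, and $(t,t')\in\lambda(f_0)$ with $t\ne t'$. The curve $\overline{\cR_f(t)\cup\cR_f(t')}$ has two sides. Let $S_f(t,t';v)$ be the one which corresponds, by external angles, to the side of $\overline{\cR_{f_0}(t)\cup\cR_{f_0}(t')}$ containing $v$. Set
\[
K(v,f)=K(f)\cap\bigcap_{t,t'}\overline{S_f(t,t';v)}.
\]
An \emph{internal angle system} is a family of homeomorphisms $\alpha_v:\partial B_v\to\mathbb R/\Z$ satisfying $\alpha_{\sigma(v)}\circ f_0^{r(v)}=\delta(v)\alpha_v$. Fix one, and choose angles $\theta_v$ such that $\cR_{f_0}(\theta_v)$ lands at $\alpha_v^{-1}(0)$.

\begin{Theorem}[Inou--Kiwi {\cite[Theorems A, B, D]{IK}}]\label{thm:IK}
For $f\in\cC(f_0)$, the maps $f^{r(v)}$ restrict to a GPL map over $T$, the \emph{renormalization} of $f$, whose filled Julia set has the connected fibers $K(v,f)$. The ray $\cR_f(\theta_v)$ lands on $K(v,f)$. There is exactly one $g=\chi(f)\in\cC(T)$ for which some hybrid conjugacy from the renormalization to $g$ carries the access of $\cR_f(\theta_v)$ to that of $\cR_g(v,0)$ for every $v$. The map $\chi:\cC(f_0)\to\cC(T)$ is injective.
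\end{Theorem}

If $f_0(z)=z^d$, then $\cC(f_0)=\cC(T)=\cC_d$ and $\chi$ is conjugation by a fixed rotation. The Main Theorem then reduces to Theorem~\ref{thm:BHL} below, whose proof is independent of the rest. From now on we assume $f_0(z)\neq z^d$.

\section{Yoccoz puzzle}\label{sec:puzzle}

Let $K$ and $J$ be the filled Julia set and the Julia set of $f_0$, and let $G$ be its Green function. Put
\[
P=\bigcup_{n\ge0}f_0^n(|T|),\qquad \cB=\bigcup_{c\in P}\overline{B_c}.
\]
The finite set $P$ has at least two points, and the sets $f_0^{-n}(P)$ increase to the set of all centers. A point of $J$ is \emph{buried} if it lies on the boundary of no bounded Fatou component.

The set $J$ is locally connected. An arc in $K$ is \emph{regulated} if its intersection with the closure of each bounded Fatou component lies in the union of two closed internal rays. The following facts are standard; see \cite{DH1,Po}.
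\begin{itemize}
\item[(R1)] Any $x,y\in K$ are joined by a unique regulated arc $[x,y]$. Its intersection with the closure of a bounded Fatou component is connected or empty. For $x,y_1,y_2\in K$ there is $y\in[y_1,y_2]$ with $[x,y_1]\cap[x,y_2]=[x,y]$.
\item[(R2)] The closed rays landing at $z\in J$ cut the plane into \emph{sectors at $z$}. Two points $x,y\in K\setminus\{z\}$ lie in different sectors if and only if $z\in[x,y]$.
\item[(R3)] If no interior point of $[x,y]$ is critical, then $f_0$ maps $[x,y]$ homeomorphically onto $[f_0(x),f_0(y)]$.
\end{itemize}

\begin{Theorem}\label{thm:puzzle}
There is a finite set $Z$ of buried points, with $f_0(Z)\subset Z$ and with at least two rays landing at each of its points, such that for all $n\ge0$ and all distinct $x,y\in f_0^{-n}(P)$ the arc $[x,y]$ meets $f_0^{-n}(Z)$.
\end{Theorem}

We first show that centers are plentiful.

\begin{Lemma}\label{lem:centers}
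A nondegenerate regulated arc which is not contained in the closure of one bounded Fatou component contains infinitely many centers.
\end{Lemma}

\begin{proof}
Suppose first that $I\subset J$ is a regulated arc. By local connectivity, $J$ is a finite union of arbitrarily small continua $C_1,\dots,C_m$. By hyperbolicity we can take them so small that all components of the sets $f_0^{-n}(C_i)$ have diameter at most $\varepsilon_n$, where $\varepsilon_n\to0$. By (R3), $f_0^n$ maps $I$ homeomorphically onto a regulated arc in $J$. By (R2), this arc meets each $C_i$ in a connected or empty set. Hence $\diam I\le m\varepsilon_n$ for all $n$, and $I$ is a point.

Thus Fatou points are dense in every nondegenerate regulated arc. If such an arc meets only finitely many Fatou components, it is covered by their closures. These are pairwise disjoint, so it lies in one of them. Finally, a regulated arc passes through the center of each component that it meets, except possibly those containing its endpoints.
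\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:puzzle}]
Call a regulated arc \emph{basic} if it joins two distinct points of $P$ and contains no other point of $P$. There are finitely many basic arcs. By (R3), if $x\ne y$ belong to $f_0^{-n}(P)$, then the points of $f_0^{-n}(P)$ cut $[x,y]$ into subarcs, each of which is mapped homeomorphically by $f_0^n$ onto a basic arc. It therefore suffices to find, in each basic arc, a buried point with finite orbit. Indeed, at least two rays land at such a point by (R2), hence also at its images, and we let $Z$ be the union of these orbits.

By Lemma~\ref{lem:centers} there is $q$ such that $f_0^{-q}(P)$ cuts every basic arc $I$ into more than $\#P$ subarcs. For $c\in P$, the set $I\cap\overline{B_c}$ is connected or empty and contains no interior division point, so it meets at most one subarc. Hence some subarc $I'$ is disjoint from $\cB$. Put $\pi(I)=f_0^q(I')$.

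The sequence of basic arcs $I,\pi(I),\pi^2(I),\dots$ is eventually periodic. Apply the intermediate value theorem to its periodic part and pull the resulting periodic point back to $I$. We obtain a point $z\in I$ with finite orbit such that $f_0^{qj}(z)\in(\pi^j(I))'$ for all $j\ge0$. In particular $f_0^{qj}(z)\notin\cB$ for all $j$. The closure of any bounded Fatou component is mapped into $\cB$ by all high iterates, so $z$ and its images are buried.
\end{proof}

Fix such a set $Z$ and a level $\ell>0$. Let $\Gamma$ be the union of $Z$ and the rays landing on $Z$, and let $Z_\infty=\bigcup_nf_0^{-n}(Z)$. The \emph{pieces of depth $n$} are the components of
\[
\{G<\ell/d^n\}\setminus f_0^{-n}(\Gamma).
\]
They are Jordan domains, any two pieces are nested or disjoint, and $f_0$ maps each piece of depth $n+1$ properly onto a piece of depth $n$. The finitely many points of $J$ on the boundary of a piece are its \emph{vertices}. Since $Z$ is buried, for $c\in P$ the set $\overline{B_c}$ lies in a single piece $Y_n(c)$ of depth $n$. Put $Y_n=\bigcup_{c\in P}Y_n(c)$.

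\begin{Lemma}\label{lem:pieces}
\begin{enumerate}
\item[(a)] A piece of depth $n$ contains at most one point of $f_0^{-n}(P)$.
\item[(b)] An arc as in Lemma~\ref{lem:centers} has an interior point in $Z_\infty$.
\item[(c)] $\bigcap_n\overline{Y_n(c)}=\overline{B_c}$ for each $c\in P$.
\item[(d)] $Y_1\cap f_0^{-1}(Y_n)=Y_{n+1}$ for each $n\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Theorem~\ref{thm:puzzle} gives (a) by (R2), and (b) by Lemma~\ref{lem:centers}. If $y\in K\setminus\overline{B_c}$, then by (b) and (R2) the points $c$ and $y$ lie in different sectors at some point of $Z_\infty$. This proves (c). A component of $f_0^{-1}(Y_n)$ is a piece of depth $n+1$ containing a point of $f_0^{-1}(P)$. If it meets $Y_1(c)$, then it lies in $Y_1(c)$, and by (a) that point is $c$. This proves (d).
\end{proof}

The rays of the puzzle are enough to decide membership in $\cC(f_0)$.

\begin{Proposition}\label{prop:lam}
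Let $f\in\cC_d$. Suppose that $(t,t')\in\lambda(f)$ whenever $\cR_{f_0}(t)$ and $\cR_{f_0}(t')$ land at the same point of $Z_\infty$. Then $f\in\cC(f_0)$.
\end{Proposition}

\begin{proof}
Let $x\in J$ be the landing point of at least two rational rays. Then finitely many rays land at $x$, and all are rational. By primitivity, at most one sector at $x$ contains a bounded Fatou component having $x$ on its boundary. Let $S$ be any other sector, and let $(\theta,\theta')$ be the interval of angles of the rays in $S$. By transitivity it suffices to prove that $\theta$ and $\theta'$ are $\lambda(f)$-equivalent.

For small $\varepsilon>0$, let $y_1,y_2\in S$ be the landing points of the rays of $f_0$ with angles $\theta+\varepsilon$ and $\theta'-\varepsilon$. By (R2), $x\notin[y_1,y_2]$. So $[x,y_1]\cap[x,y_2]$ is a nondegenerate arc $[x,y]\subset S\cup\{x\}$. By the choice of $S$ it does not lie in the closure of a bounded Fatou component, so it has an interior point $z\in Z_\infty$.

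The sector at $z$ containing $x$ contains $\C\setminus S$, and by (R2) it contains neither $y_1$ nor $y_2$. Its two boundary rays therefore have angles in $(\theta,\theta+\varepsilon)$ and $(\theta'-\varepsilon,\theta')$. These angles are $\lambda(f)$-equivalent by hypothesis. Let $\varepsilon\to0$ and apply Theorem~\ref{thm:Kiwi}.
\end{proof}

\section{A quasiconformal extension theorem}\label{sec:ext}

Let $N$ be an integer with $\overline{Y_N}\subset Y_0$; by Lemma~\ref{lem:pieces}(c), every large integer will do. Put
\begin{equation}\label{eq:X}
W=Y_N,\qquad W_c=Y_N(c),\qquad X=\overline{\bigcup_{n\ge N}f_0^{-n}(W)}.
\end{equation}
Note that $\cB\subset X$. The following result is the heart of the proof.

\begin{Theorem}\label{thm:ext}
There is a constant $C$ with the following property. Let $c\in P$, let $\Lambda\subset\D$ be a compact set containing $0$, and let $u:\overline{W_c}\setminus\overline{B_c}\to\overline\D\setminus\Lambda$ be a homeomorphism which is conformal in the interior. Then there is a $C$-qc homeomorphism $H:\overline\D\to\overline{W_c}$ which equals $u^{-1}$ on $\partial\D$ and is conformal a.e.\ outside $u(W_c\setminus X)$.
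\end{Theorem}

\subsection{Extensions that are conformal on Stolz angles}
For a finite set $A\subset\partial\D$ and $M>1$, put
\[
\St(A,M)=\{z\in\D:\dist(z,A)\le M(1-|z|)\}.
\]
Any compact subset of $\D$, together with Stolz angles at the points of $A$, lies in $\St(A,M)$ when $M$ is large.

\begin{Lemma}\label{lem:disk}
Let $A\subset\partial\D$ consist of $k\ge3$ points at mutual distance at least $1/M$. Every orientation-preserving $M$-bi-Lipschitz homeomorphism $\omega$ of $\partial\D$ extends to a qc homeomorphism of $\overline\D$ which is conformal on a neighborhood of $\St(A,M)$. The dilatation is bounded in terms of $k$ and $M$.
\end{Lemma}

\begin{proof}
List the points $a_j$ of $A$, $j\in\Z/k\Z$, in cyclic order, and let $I_j\subset\partial\D$ be the open arc from $a_j$ to $a_{j+1}$. Consider the Schwarz--Christoffel map
\[
\Pi_A(z)=\zeta z\prod_{j}(1-z/a_j)^{-2/k},\qquad|\zeta|=1.
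\]
The function
\[
\frac{z\Pi_A'(z)}{\Pi_A(z)}=\frac1k\sum_j\frac{a_j+z}{a_j-z}
\]
has positive real part in $\D$, so $\Pi_A$ is univalent and starlike. The argument of $\Pi_A$ is constant on each $I_j$ and jumps by $2\pi/k$ at each $a_j$, where $\Pi_A$ tends to infinity. Choose $\zeta$ so that the argument on $I_j$ is $2\pi j/k$. Then $\Pi_A(\D)$ is the plane minus $k$ radial half-lines, whose directions $2\pi j/k$ do not depend on $A$.

Define $\Pi_{A'}$ in the same way from the points $a_j'=\omega(a_j)$. For small $\varepsilon>0$ we have $\varepsilon\Pi_A(\D)\subset\Pi_{A'}(\D)$, so
\[
\psi=\Pi_{A'}^{-1}\circ(\varepsilon\Pi_A)
\]
is a univalent map of $\D$ into itself. Suitable branches of $\Pi_A^{-k/2}$ and $\Pi_{A'}^{-k/2}$ are conformal coordinates centered at $a_j$ and $a_j'$, in which $\partial\D$ is a line and $\psi$ is multiplication by $\varepsilon^{-k/2}$. Hence $\psi$ extends conformally to a neighborhood of $a_j$, preserves $\partial\D$ there, and sends $a_j$ to $a_j'$.

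Join $a_j$ to $a_{j+1}$ by a circular arc $\gamma_j\subset\D$ making a small positive angle with $I_j$. If the angle is small enough, the crescents $D_j$ between $\gamma_j$ and $I_j$ have pairwise disjoint closures in $\D$, and these closures miss $\St(A,M)$. Use $\psi$ on the complement of the crescents. Its image is the complement in $\D$ of the domains $D_j'$ bounded by $\psi(\gamma_j)$ and $\omega(I_j)$.

Both $D_j$ and $D_j'$ are bounded by two smooth arcs meeting transversally, so they are quasidisks. The map $\partial D_j\to\partial D_j'$ given by $\psi$ on $\gamma_j$ and by $\omega$ on $I_j$ is bi-Lipschitz and preserves orientation. It therefore extends to a qc map $D_j\to D_j'$ \cite[Chapter IV]{Ah}. These maps and $\psi$ fit together along the arcs $\gamma_j$ to give the required extension.

For fixed $k$ and $M$, the pairs $(A,A')$ range in a compact set of configurations. We may thus use the same $\varepsilon$ and the same angle for all of them. The arcs $\gamma_j$ and the maps $\psi|_{\gamma_j}$ then vary continuously in the $C^1$ topology, so the quasidisk constants and the bi-Lipschitz constants are uniform.
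\end{proof}

\subsection{Application to the puzzle}
Fix $c\in P$ and a Riemann map $\rho:W_c\to\D$, extended homeomorphically to the closures.

\begin{Lemma}\label{lem:stolz}
There are a finite set $A\subset\partial\D$ and $M>1$ such that $\rho(X\cap W_c)\subset\St(A,M)$.
\end{Lemma}

\begin{proof}
The set $\Gamma\cup\{G\ge\ell\}$ is forward invariant, contains $f_0^N(\partial W)$, and is disjoint from $\overline W$. So $f_0^n(x)\notin\overline W$ for all $x\in\partial W$ and $n\ge N$. If $x$ is not a vertex, its orbit enters the open forward invariant set $\{G>\ell\}$, and the same conclusion holds for all points near $x$. Hence $X$ meets $\partial W_c$ only at vertices. It remains to show that near a vertex $a$, the set $\rho(X\cap W_c)$ lies in a Stolz angle at $\rho(a)$.

Choose $m\ge N$ and $p\ge1$ such that $f_0^p$ fixes $f_0^m(a)$ and each ray landing there. Let $\tau$ be the conformal germ at $a$ defined by
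\[
\tau(a)=a,\qquad f_0^{m+p}\circ\tau=f_0^m.
\]
It is attracting, because $f_0^m(a)$ is a repelling periodic point. It preserves each ray landing at $a$, and hence preserves $W_c$ near $a$. For $z$ close to $a$, the points $f_0^n(z)$ with $N\le n\le m+p$ lie outside $\overline W$. Consequently $z\in X$ if and only if $\tau(z)\in X$, for $z$ close to $a$.

By reflection, $\rho\circ\tau\circ\rho^{-1}$ extends to a conformal germ at $\rho(a)$ which preserves $\partial\D$ and each of its sides. Its iterates converge to $\rho(a)$ uniformly on a neighborhood, so its multiplier $\beta$ lies in $(0,1)$. Take a linearizing coordinate $w$ in which $\D$ is the upper half-plane. Near $0$, the set $\rho(X\cap\overline{W_c})$ is then closed, is invariant under $w\mapsto\beta^{\pm1}w$, and meets the real axis at most at $0$. By compactness of a fundamental half-annulus, it lies in a cone $\operatorname{Im}w\ge\varepsilon|w|$ with $\varepsilon>0$.
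\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take $A$ and $M$ from Lemma~\ref{lem:stolz}, adding points so that $\#A\ge3$. Fix $s<1$ with $\rho(\overline{B_c})\subset\{|z|<s\}$. By reflection, $\widehat u=u\circ\rho^{-1}$ defines a univalent map of $\{s<|z|<1/s\}$ into $\C\setminus\{0\}$ which preserves $\partial\D$ and its orientation. Such maps form a compact family, by Montel's theorem. So $\widehat u$ is bi-Lipschitz on $\{\sqrt s\le|z|\le1\}$, and the image of this ring contains a ring $\{s'\le|z|\le1\}$, with constants independent of $u$. It follows that for some $M'$ independent of $u$,
\[
\D\setminus\St(\widehat u(A),M')\subset\widehat u\bigl(\D\setminus\St(A,M)\bigr)\subset u(W_c\setminus X).
\]
Enlarging $M'$, we can apply Lemma~\ref{lem:disk} to the set $\widehat u(A)$, the constant $M'$ and the circle map $\widehat u^{-1}$. Composing the resulting extension with $\rho^{-1}$ gives $H$.
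\end{proof}

\section{Quasi-regular models}\label{sec:model}

\subsection{Fillings}
It is convenient to follow the dynamics one step at a time. Given $g\in\cC(T)$, let $g_c$ be the identity for $c\in P\setminus|T|$, and define
\[
\hg:P\times\C\to P\times\C,\qquad \hg(c,z)=(f_0(c),g_c(z)).
\]
Then $g$ is the first return map of $\hg$ to $|T|\times\C$. Extend $K(g)$ and $\varphi_g$ to the fiber over $c\in P\setminus|T|$ by copying them from the first critical point in the orbit of $c$. With this convention $\varphi_g\circ\hg=\hg_0\circ\varphi_g$.

By Lemma~\ref{lem:pieces}(c), $K(v,f_0)=\overline{B_v}$. The renormalization of $f_0$ has one critical point in each fiber and maps critical points to critical points, so $\chi(f_0)=g_0$. Let $h$ be a hybrid conjugacy as in Theorem~\ref{thm:IK}. It maps $\overline{B_v}$ onto $\{v\}\times\overline\D$, and the image under $h$ of the tail of $\cR_{f_0}(\theta_v)$ lands at $(v,1)$.

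For $c\in P\setminus|T|$, the map $f_0$ is univalent on $Y_1(c)$ by Lemma~\ref{lem:pieces}(a). So $h$ extends by pull-back to a neighborhood of $\cB$, in such a way that $h\circ f_0=\hg_0\circ h$. Replacing $Z$ and $\ell$ by $f_0^{-m}(Z)$ and $\ell/d^m$ merely shifts the depths of the puzzle. By Lemma~\ref{lem:pieces}(c) we may therefore assume that $h$ is a qc embedding of $Y_0$ and that this equation holds on $Y_1$.

For $g\in\cC(T)$ define
\[
b_g=\varphi_g^{-1}\circ h:\ Y_0\setminus\cB\longrightarrow(P\times\C)\setminus K(g).
\]
This is a qc embedding. Its dilatation is independent of $g$, it depends continuously on $g$, and
\begin{equation}\label{eq:b}
b_g\circ f_0=\hg\circ b_g\quad\text{on }Y_1\setminus\cB.
\end{equation}
Put $r_*=\max_vr(v)$. Fix $N$ with $\overline{Y_N}\subset Y_{r_*}$, and let $W$ and $X$ be as in \eqref{eq:X}. The set
\[
W^g=K(g)\cup b_g(W\setminus\cB)
\]
has one component $W^g_c$ over each $c\in P$, namely the Jordan domain bounded by $b_g(\partial W_c)$.

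\begin{definition}
A \emph{filling} for $g$ is a qc embedding $\eta:Y_0\to P\times\C$ which equals $b_g$ on $Y_0\setminus W$. Its \emph{model} is the map
\[
\tf=\begin{cases}\eta^{-1}\circ\hg\circ\eta&\text{on }W,\\ f_0&\text{on }\C\setminus W.\end{cases}
\]
A polynomial $f\in\Poly_d$ \emph{realizes} $\eta$ through $\Phi$ if $\Phi$ is a qc homeomorphism of $\C$ which is holomorphic on $\{G>\ell\}$, satisfies $\Phi(z)=z+o(1)$ at infinity, and conjugates $\tf$ to $f$.
\end{definition}

A filling maps $Y_n$ onto $K(g)\cup b_g(Y_n\setminus\cB)$ for $0\le n\le N$. In particular $\eta(W)=W^g$, and $\hg(\eta(Y_n))\subset\eta(Y_{n-1})$ for $1\le n\le N$, so $\tf$ is well defined. By Lemma~\ref{lem:pieces}(d),
\begin{equation}\label{eq:noreturn}
f_0(Y_1\setminus W)\subset Y_0\setminus W.
\end{equation}
Together with \eqref{eq:b}, this shows that $\tf=\eta^{-1}\circ\hg\circ\eta$ on the whole open set $Y_1\supset\overline W$. Hence $\tf$ is quasi-regular, and its branch points lie in $\eta^{-1}(K(g))$.

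\subsection{Realizations are tunings}

\begin{Theorem}\label{thm:real}
Let $\eta$ be a filling for $g\in\cC(T)$, and suppose that $f$ realizes $\eta$ through $\Phi$. Then $f\in\cC(f_0)$. If moreover $\Phi\circ\eta^{-1}$ is conformal a.e.\ on $K(g)$, then $\chi(f)=g$.
\end{Theorem}

\begin{proof}
Put $\Psi=\Phi\circ\eta^{-1}$ and $L=\Psi(K(g))\subset\Phi(W)$. Then $f\circ\Psi=\Psi\circ\hg$ on $\eta(Y_1)$. The compact set $L$ is forward invariant and contains all critical points of $f$, so $f\in\cC_d$. Let $\kappa=\phi_f^{-1}\circ\phi_{f_0}$. By uniqueness of B\"ottcher maps, $\Phi=\kappa$ near infinity. Since $f^n$ is a self-covering of the basin of infinity, uniqueness of lifts gives:
\begin{itemize}
\item[$(*)$] if $\xi$ is continuous on an unbounded subarc of a ray of $f_0$, equals $\kappa$ near infinity, and satisfies $f^n\circ\xi=\kappa\circ f_0^n$ on this subarc for some $n$, then $\xi=\kappa$ on the subarc.
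\end{itemize}

\smallskip
{\bf Step 1: the rays near $\cB$.}
Define a continuous map $\xi_0:\C\setminus\cB\to\C\setminus L$ by
\[
\xi_0=\Phi\ \text{ on }\C\setminus W,\qquad\xi_0=\Psi\circ b_g\ \text{ on }Y_0\setminus\cB.
\]
The two formulas agree on the overlap. Let $W^*=f_0^{-1}(W)\setminus W$. This is a union of pieces of depth $N+1$, each mapped conformally by $f_0$ onto some $W_c$. By \eqref{eq:b},
\[
f\circ\xi_0=\xi_0\circ f_0\quad\text{outside }\cB\cup W^*.
\]
Applying $(*)$ with large $n$, we see that $\xi_0=\kappa$ on every ray whose forward orbit avoids $W^*$. This includes the rays landing on $f_0^{-N}(Z)$, whose orbits meet no piece of depth $N+1$. It also includes the rays landing on $\cB$: they form a forward invariant family, and the part of such a ray in $\{G<\ell/d^{N+1}\}$ lies in $Y_{N+1}$.

\smallskip
{\bf Step 2: $f\in\cC(f_0)$.}
We construct continuous maps $\xi_n:\C\setminus f_0^{-n}(\cB)\to\C\setminus L$, equal to $\kappa$ near infinity, such that $f\circ\xi_{n+1}=\xi_n\circ f_0$.

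Let $\xi_1=\xi_0$ outside $W^*$. On a component $Q$ of $W^*$, let
\[
\xi_1=(f|_{\Phi(\overline Q)})^{-1}\circ\xi_0\circ f_0.
\]
On $\overline Q\setminus f_0^{-1}(\cB)$, both $\xi_0$ and $\xi_1$ take values in the closed Jordan disk $\Phi(\overline Q)$, which misses $L$, and they agree on $\partial Q$. So $\xi_1$ is continuous, and on its domain it is homotopic to $\xi_0$ in $\C\setminus L$ by a homotopy that is stationary near infinity.

Suppose that we have such a homotopy from $\xi_{n-1}$ to $\xi_n$. Precomposing with $f_0$ gives a homotopy from $f\circ\xi_n$ to $\xi_n\circ f_0$. Lift it, starting at $\xi_n$, through the covering $f:\C\setminus f^{-1}(L)\to\C\setminus L$. The lift ends at the desired map $\xi_{n+1}$. It is stationary near infinity, and it avoids $L$ because $L\subset f^{-1}(L)$. So the induction continues.

Now let $\cR_{f_0}(t)$ land at $x\in f_0^{-n}(Z)$. By Step 1, $f^n\circ\xi_n=\xi_0\circ f_0^n=\kappa\circ f_0^n$ on this ray, so $\xi_n=\kappa$ on it by $(*)$. Since $x$ is buried, $\xi_n$ is continuous at $x$. Hence $\cR_f(t)$ lands at $\xi_n(x)$, a point which does not depend on $t$. Proposition~\ref{prop:lam} gives $f\in\cC(f_0)$.

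\smallskip
{\bf Step 3: the renormalization.}
For $v\in|T|$, the piece $W_v$ is the intersection of $\{G<\ell/d^N\}$ with one sector at each of its vertices. On the rays bounding these sectors we have $\Phi=\xi_0=\kappa$. So $\Phi$ maps the sectors to sets of the form $S_f(t,t';v)$. Also $K(f)\subset\Phi(\{G<\ell/d^N\})$, since all other points escape. Therefore $K(v,f)\subset\Phi(\overline{W_v})$.

We have $\overline W\subset Y_{r_*}$, and $f^{r(v)}\circ\Psi=\Psi\circ g$ on $\eta(Y_{r_*}(v))$. Hence $K'=\bigcup_v\Psi^{-1}(K(v,f))$ is a compact $g$-invariant set, and so lies in $K(g)$. The renormalization has degree $\delta(v)$ over $v$, as does $g$, so $g^{-1}(K')=K'$. The fibers of $K'$ are nondegenerate full continua. By Montel's theorem $K'$ contains the Julia set of $g$, and by fullness $K'=K(g)$ over $|T|$. Thus $\Psi^{-1}$ is a qc conjugacy from the renormalization of $f$ to $g$.

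\smallskip
{\bf Step 4: the marking.}
By Step 1, $\xi_0$ maps $\cR_{f_0}(\theta_v)$ onto $\cR_f(\theta_v)$. Near $\cB$ we have $\xi_0=\Psi\circ\varphi_g^{-1}\circ h$. So $\Psi^{-1}$ takes the tail of $\cR_f(\theta_v)$ to a path which lands on $K(g)$, and whose image under $\varphi_g$ is the image under $h$ of the tail of $\cR_{f_0}(\theta_v)$. The latter lands at $(v,1)$. By Lindel\"of's theorem, the path represents the access of $\cR_g(v,0)$.

If $\Psi$ is conformal a.e.\ on $K(g)$, then $\Psi^{-1}$ is a hybrid conjugacy as in Theorem~\ref{thm:IK}, and $\chi(f)=g$.
\end{proof}

\section{Qc surgery and proof of the Main Theorem}\label{sec:surgery}

\begin{Theorem}\label{thm:surgery}
There is a constant $C_0$ such that every $g\in\cC(T)$ has a $C_0$-qc filling $\eta$ which is realized by some $f\in\Poly_d$ through a $C_0$-qc map $\Phi$, with $\Phi\circ\eta^{-1}$ conformal a.e.\ on $K(g)$.
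\end{Theorem}

\begin{proof}
{\bf Step 1: the filling.}
Let $\mu$ be the conformal structure on $K(g)\cup b_g(Y_0\setminus\cB)$ which is standard on $K(g)$ and is the push-forward by $b_g$ of the standard structure elsewhere. Its dilatation is bounded independently of $g$. By \eqref{eq:b}, $\hg^*\mu=\mu$ on $W^g$.

For $c\in P$, let $\rho_c:\overline{W^g_c}\to\overline\D$ be a homeomorphism which is conformal with respect to $\mu$ in the interior and sends a point of $K(g)$ to $0$. Then $u_c=\rho_c\circ b_g$ satisfies the hypotheses of Theorem~\ref{thm:ext}. Let $H_c$ be the map given by that theorem, and define
\[
\eta=(H_c\circ\rho_c)^{-1}\ \text{ on }\overline{W_c},\qquad\eta=b_g\ \text{ on }Y_0\setminus W.
\]
The two formulas agree on $\partial W$. This set is removable for qc homeomorphisms, since it consists of finitely many open analytic arcs and their endpoints. So $\eta$ is a filling, with dilatation bounded independently of $g$. By the choice of $H_c$, the structure $\eta^*\mu$ is standard a.e.\ outside
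\[
E=\eta^{-1}\bigl(b_g(W\setminus X)\bigr)\subset W.
\]
The model $\tf$ preserves $\eta^*\mu$ on $W$ and equals $f_0$ elsewhere. Hence $\bar\partial\tf=0$ a.e.\ outside $E\cup\tf^{-1}(E)$.

\smallskip
{\bf Step 2: every orbit of $\tf$ visits $E$ at most $N$ times.}
Let $x=\eta^{-1}(b_g(y))$ with $y\in W\setminus X$. By the definition of $X$, we have $f_0^n(y)\notin W$ for all $n\ge N$. Let $j\le N$ be the first time at which $f_0^j(y)\notin W$. For $n<N$ the point $f_0^n(y)$ lies in $Y_{N-n}\subset Y_1$, so \eqref{eq:noreturn} shows that the orbit cannot re-enter $W$ before time $N$ either. Thus $f_0^n(y)\notin W$ for all $n\ge j$.

By \eqref{eq:b}, $\tf^n(x)=\eta^{-1}(b_g(f_0^n(y)))$ for $n\le j$. Since $\eta=b_g$ outside $W$, this gives $\tf^j(x)=f_0^j(y)$. From then on the two orbits coincide and stay outside $W$. So an orbit that enters $E$ leaves $W$ for good within $N$ steps.

\smallskip
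{\bf Step 3: the polynomial.}
By Step 2, every orbit visits $E\cup\tf^{-1}(E)$ at most $2N$ times. The pull-backs of the standard structure by $\tf^n$ therefore have dilatation bounded independently of $n$ and $g$, and at almost every point they are eventually independent of $n$. Their limit $\nu$ is an $\tf$-invariant conformal structure. It is standard a.e.\ on every forward invariant set disjoint from $E$, in particular on $\{G>\ell\}$ and on $\eta^{-1}(K(g))$.

Let $\Phi$ be the qc map which straightens $\nu$, normalized by $\Phi(z)=z+o(1)$. Then $f=\Phi\circ\tf\circ\Phi^{-1}$ is entire. Since $\tf=f_0$ near infinity, $f\in\Poly_d$. Finally, both $\Phi$ and $\eta$ are conformal a.e.\ on $\eta^{-1}(K(g))$, because $\nu$ and $\eta^*\mu$ are standard there and $\mu$ is standard on $K(g)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (bijectivity)]
Given $g\in\cC(T)$, take $f$ from Theorem~\ref{thm:surgery}. By Theorem~\ref{thm:real}, $f\in\cC(f_0)$ and $\chi(f)=g$. Injectivity is part of Theorem~\ref{thm:IK}.
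\end{proof}

The connectivity of $\cC(f_0)$ will be deduced from that of $\cC(T)$. For ordinary polynomials the next theorem is due to Douady--Hubbard \cite{DH1}, Branner--Hubbard \cite{BH} and Lavaurs \cite{La}. We include a proof for an arbitrary scheme, based on the stretching deformation of \cite{BH}.

\begin{Theorem}\label{thm:BHL}
The set $\cC(T)$ is connected.
\end{Theorem}

\begin{proof}
For $g\in\Poly(T)$, let $m(g)$ be the maximum of the Green function $G_g$ over the critical points of $g$. The function $m$ is continuous and vanishes exactly on $\cC(T)$. It is also proper. Indeed, for $t>m(g)$ the B\"ottcher map is univalent on $\{G_g>t\}$, so $\{G_g\le t\}\subset\{|z|\le2e^t\}$ by Koebe's theorem; this bounds the critical points and the critical values in terms of $m(g)$. It therefore suffices to show that each compact set $\{m\le R\}$, $R>0$, is connected.

For $s>0$, the map $w\mapsto w|w|^{s-1}$ commutes with all power maps. Pull its Beltrami coefficient back by $\varphi_g$, spread it by the dynamics, and extend it by zero on $K(g)$. Straightening gives a map $g^s\in\Poly(T)$ with $m(g^s)=s\,m(g)$. It also gives a conjugacy from $g$ to $g^s$, of dilatation $\max(s,1/s)$, which reads $w\mapsto w|w|^{s-1}$ in B\"ottcher coordinates near infinity. Put
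\[
s(g)=R/\max(R,m(g)),\qquad\pi(g)=g^{s(g)}.
\]
Then $\pi$ maps $\Poly(T)$ into $\{m\le R\}$ and is the identity on this set.

Let $\mathcal A$ be open and closed in $\{m\le R\}$. We claim that $\pi^{-1}(\mathcal A)$ is closed. Suppose that $g_n\to g$ and $\pi(g_n)\in\mathcal A$. After passing to a subsequence, $\pi(g_n)\to g'\in\mathcal A$. The conjugacies from $g_n$ to $\pi(g_n)$ are uniformly qc and converge near infinity. So a further subsequence converges to a qc conjugacy from $g$ to $g'$ which reads $w\mapsto w|w|^{s(g)-1}$ in B\"ottcher coordinates.

Hence $\pi(g)$ is conjugate to $g'$ by a fiberwise qc map which is holomorphic and of the form $z+o(1)$ near infinity. Multiplying its Beltrami coefficient by $t\in[0,1]$ gives a path from $\pi(g)$ to $g'$ along which $m$ is constant. Thus $\pi(g)\in\mathcal A$, which proves the claim.

The claim applies equally to the complement of $\mathcal A$. Since $\Poly(T)$ is connected, $\mathcal A$ is empty or is all of $\{m\le R\}$.
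\end{proof}

\begin{proof}[Proof of the Main Theorem (connectivity)]
Let $\mathcal E$ be open and closed in $\cC(f_0)$. It suffices to show that $\chi(\mathcal E)$ is closed in $\cC(T)$. The same then holds for the complement of $\mathcal E$, and as $\chi$ is bijective, Theorem~\ref{thm:BHL} forces one of the two sets to be empty.

Let $g_n\in\chi(\mathcal E)$ converge to $g\in\cC(T)$, and take $\eta_n,\Phi_n,f_n$ from Theorem~\ref{thm:surgery}. Since $\chi(f_n)=g_n$ and $\chi$ is injective, $f_n\in\mathcal E$. The maps $\Phi_n$ are normalized and $C_0$-qc. The maps $\eta_n$ are $C_0$-qc, and on $Y_0\setminus W$ they equal $b_{g_n}$, which converges to $b_g$. After passing to a subsequence, $\Phi_n\to\Phi$ and $\eta_n\to\eta$ locally uniformly, where $\Phi$ is qc and $\eta$ is a filling for $g$. The conjugacy equations pass to the limit, so $f_n$ converges to a polynomial $f$ which realizes $\eta$ through $\Phi$. By Theorem~\ref{thm:real}, $f\in\cC(f_0)$, and hence $f\in\mathcal E$.

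The map $\Psi=\Phi\circ\eta^{-1}$ need not be conformal a.e.\ on $K(g)$, so we correct it. On $L=\Psi(K(g))$, the Beltrami coefficient of $\Psi^{-1}$ is $f$-invariant. Spread it by pull-back to $\bigcup_nf^{-n}(L)$ and extend it by zero. The result is an $f$-invariant Beltrami coefficient $\nu$ supported on $K(f)$.

For $t\in[0,1]$, let $\Theta_t(z)=z+o(1)$ be the qc map with coefficient $t\nu$. The polynomial $f^{(t)}=\Theta_t\circ f\circ\Theta_t^{-1}$ depends continuously on $t$ and realizes $\eta$ through $\Theta_t\circ\Phi$. By Theorem~\ref{thm:real}, this path lies in $\cC(f_0)$. It starts at $f$, so it lies in $\mathcal E$. Finally, $\Theta_1\circ\Psi$ is conformal a.e.\ on $K(g)$, and Theorem~\ref{thm:real} gives $g=\chi(f^{(1)})\in\chi(\mathcal E)$.
\end{proof}

\end{document}
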